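\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\def\dbar{\overline{\partial}}
\def\C{\mathbb{C}}
\def\cC{\mathcal{C}}
\def\cO{\mathcal{O}}
\def\cS{\mathcal{S}}
\def\cA{\mathcal{A}}
\def\e{\epsilon}

\begin{document}

\title[Semiclassical reflection coefficient for DS II]{Semiclassical behavior of the reflection coefficient for the defocusing Davey-Stewartson II equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The scattering transform of the defocusing Davey-Stewartson II equation is studied when the potential and the spectral parameter are both of size $1/\e$. We prove the conjecture of Assainova, Klein, McLaughlin and Miller that a global $C^2$ solution of the complex eikonal problem yields a complete WKB expansion, with a reflection coefficient $\cO(\e^\infty)$. We then compute the reflection coefficient in two cases where it is not small. For potentials that jump at the boundary of a domain, it has a complete expansion for $k$ near $0$, with leading modulus twice the logarithmic capacity. For a radial decreasing potential $A$, it converges in $L^2$ to $2A^{-1}(2|k|)$.
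\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the Dirac system
\begin{equation}\label{dirac}
\e\dbar\psi_1=\tfrac12 q\psi_2,\qquad \e\partial\psi_2=\tfrac12\overline q\psi_1
\end{equation}
in the limit $\e\to0$. Here $z=x+iy$, $\partial=\frac12(\partial_x-i\partial_y)$ and $\dbar=\frac12(\partial_x+i\partial_y)$. For $k\in\C$, the \emph{complex geometric optics} (CGO) solution is singled out by
\begin{equation}\label{norm}
e^{-kz/\e}\psi_1\to1,\qquad e^{-kz/\e}\psi_2\to0\qquad(|z|\to\infty),
\end{equation}
and the \emph{reflection coefficient} is
\begin{equation}\label{refl}
R^\e(k)=2\lim_{|z|\to\infty}z\,e^{-kz/\e}\,\overline{\psi_2(z,k)}.
\end{equation}
The map $q\mapsto R^\e$ linearizes the semiclassical defocusing Davey-Stewartson (DS) II equation
\begin{equation}\label{ds}
i\e q_t+\e^2(q_{xx}-q_{yy})+2Mq=0,\qquad \Delta M=(|q|^2)_{yy}-(|q|^2)_{xx}:
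\end{equation}
the flow multiplies $R^\e$ by $e^{4it\Re(k^2)/\e}$. For small $\e$, solutions of (\ref{ds}) develop dispersive shock waves, see \cite{KR} for computations and \cite{BCLR} for modulation theory. To describe them by inverse scattering one first needs the asymptotics of $R^\e$ for data
\begin{equation}\label{data}
q=Ae^{iS/\e},\qquad A,\ S\ \text{real and independent of }\e .
\end{equation}

Dividing (\ref{dirac}) by $\e$ shows that this is a large $|k|$ problem in which the potential grows in proportion to the spectral parameter. Perturbation of the free system does not reach this regime.

\subsection{State of the art}

We use the following results for fixed $\e$, see \cite{BC,Su,BU,Pe,NRT}, and \cite[Section 1.2]{AKMM} for the present normalization. If $q$ is bounded and rapidly decreasing, then (\ref{dirac}), (\ref{norm}) has a unique solution for every $k$, and
\begin{equation}\label{planch}
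\|R^\e\|_{L^2}=\|q\|_{L^2}.
\end{equation}
If $q$ is in the Schwartz class $\cS$, then the $\psi_j$ are $C^1$ in $(z,k)$ and
\begin{equation}\label{keq}
\e\dbar_k\psi_1=\tfrac12\overline{R^\e}\;\overline{\psi_2},\qquad
\e\dbar_k\psi_2=\tfrac12\overline{R^\e}\;\overline{\psi_1}.
\end{equation}

Klein, Sj\"ostrand and Stoilov \cite{KSS0,KSS} treated $\e=1$ and $|k|\to\infty$ for the characteristic function of a smooth strictly convex domain. They found the reflection coefficient, which is twice (\ref{refl}) in their normalization, up to $\cO(|k|^{-3}\ln|k|)$; see also \cite{KSZ}. Their method is a Neumann series for an operator whose norm is estimated by $\cO((\text{amplitude})^2/|k|)$. In our scaling this is $\cO(1/\e)$.

The limit $\e\to0$ was taken up by Assainova, Klein, McLaughlin and Miller \cite{AKMM}. The ansatz $\psi_1\approx e^{F/\e}$ leads to their \emph{eikonal problem}, which we write as
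\begin{equation}\label{eik}
4p\,\dbar F=A^2,\quad p:=\partial F-i\partial S,\qquad F-kz\to0,\quad p\to k\quad(|z|\to\infty).
\end{equation}
Their unknown is $f=F-iS/2$. The condition $p\to k$ is implicit there, since the WKB amplitude must tend to $(1,0)$. They solved (\ref{eik}) for large $|k|$, and in closed form for $A=(1+|z|^2)^{-1}$, $S=0$. They conjectured \cite[Conjecture 1]{AKMM} that, for Schwartz data with $A>0$, a global classical solution of (\ref{eik}) always gives a complete asymptotic expansion of the CGO solution, so that $R^\e(k)=\cO(\e^\infty)$.

Where (\ref{eik}) has no global solution, they obtained the asymptotics of $R^\e(0)$ for real radial potentials. They also observed numerically that $R^\e$ seems to converge for some potentials. To our knowledge the conjecture has remained open, and no asymptotic formula for $R^\e(k)$ itself was known in this zone for $k\ne0$.

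\subsection{Main results}

We call a solution $F\in C^1(\C)$ of (\ref{eik}) \emph{elliptic} if $2|p|>|A|$ everywhere, and we then put $\beta_0=A/(2p)$.

\begin{theo}\label{thA}
Let $q$ be given by (\ref{data}) with $A,\nabla S\in\cS$, and let $k\neq0$. Let $F$ be a solution of (\ref{eik}). Assume that $F$ is elliptic, or that $A>0$ and $F\in C^2(\C)$. Then $F$ is smooth and elliptic, and there are smooth functions $a_j:\C\to\C^2$, bounded with all their derivatives, such that for all $N$ and $m$
\begin{equation}\label{wkb}
\Big\|e^{-F/\e}\big(\psi_1,\,e^{iS/\e}\psi_2\big)-\sum_{j<N}\e^ja_j\Big\|_{C^m(\C)}=\cO(\e^N).
\end{equation}
The leading term is $a_0=e^{F_1}(1,\beta_0)$, where $\dbar F_1+\beta_0^2\partial F_1=-\beta_0\partial\beta_0$ and $F_1\to0$ at infinity. Moreover $R^\e(k)=\cO(\e^\infty)$.
\end{theo}

With $\alpha_0=ke^{F_1}/p$, this is the conjectured expansion, with ``classical'' read as $C^2$. The theorem also covers the $C^1$ solutions of \cite[Theorem 1]{AKMM}, because the bounds stated there imply $2|p|>\sup|A|$.

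We turn to values of $k$ for which the potential does reflect, starting with potentials of the kind considered in \cite{KSS}. Let $\Omega\Subset\C$ be simply connected with smooth boundary; convexity is not required. Let $\Phi$ map $\C\setminus\overline\Omega$ conformally onto $\{|\zeta|>1\}$, with
\[
\Phi^{-1}(\zeta)=c_\Omega\zeta+z_\Omega+\cO(1/\zeta),\qquad c_\Omega>0.
\]
Thus $c_\Omega$ is the logarithmic capacity of $\Omega$. On $\partial\Omega$ we write $\langle\cdot\rangle$ for the mean with respect to $|d\Phi|/2\pi$, and $\partial_\tau$ for the arc length derivative in the positive direction.

\begin{theo}\label{thB}
Let $q=A1_\Omega$, where $A\ge0$ is bounded and measurable, and smooth and positive near $\partial\Omega$. Assume that $2c_\Omega\Re(k\Phi)|_{\partial\Omega}$ has a real Lipschitz extension $u$ to $\overline\Omega$ such that, for some $\delta>0$,
\begin{equation}\label{opaque}
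|\nabla u|\le(1-\delta)A\quad\text{a.e. in }\Omega .
\end{equation}
Then $R^\e(k)$ has a complete asymptotic expansion
\[
R^\e(k)\sim2c_\Omega\exp\Big(-\frac{2i}{\e}\Im(kz_\Omega)-i\Big\langle\arcsin\frac{\partial_\tau u}{A}\Big\rangle\Big)\big(1+r_1\e+r_2\e^2+\cdots\big).
\]
The $r_j$ depend only on $\Omega$, $k$ and the values of $A$ near $\partial\Omega$.
\end{theo}

Condition (\ref{opaque}) holds for all small $|k|$, since $u$ can be supported near $\partial\Omega$. The function $A$ may vanish inside $\Omega$, so cavities are allowed, and they affect no term of the expansion.

For radial decreasing potentials we obtain the limit in the whole $k$-plane. We write $A(r)$ for the value of $A$ on $|z|=r$.

\begin{theo}\label{thC}
Let $q=A\in\cS$, $A\not\equiv0$, be a non-increasing function of $|z|$. Then $R^\e(k)=\cO(\e^\infty)$ for every $k$ with $|k|>A(0)/2$, and
\begin{equation}\label{R0}
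R^\e\to R_0\ \text{ in }L^2(\C),\qquad R_0(k):=2\,\mathrm{meas}\{r>0;\ A(r)>2|k|\}.
\end{equation}
\end{theo}

For strictly decreasing $A$ we have $R_0(k)=2A^{-1}(2|k|)$ on $|k|<A(0)/2$. The scattering transform thus degenerates to the inversion of a function, and the threshold $A(0)/2$ is sharp. The Gaussian $e^{-|z|^2}$ gives $R_0=2\sqrt{\ln(1/(2|k|))}$ on $|k|<1/2$.

If $q$ is the characteristic function of the ellipse $\Omega=\{x^2/\rho_1^2+y^2/\rho_2^2<1\}$, we deduce from Theorem \ref{thB} that
\begin{equation}\label{ell}
R^\e\to R_0:=(\rho_1+\rho_2)\,1_{\Omega/(\rho_1+\rho_2)}\quad\text{in }L^2(\C).
\end{equation}
In both cases we obtain the final state of the DS II flow.

\begin{cor}\label{corD}
Let $q^\e$ solve (\ref{ds}) with initial datum as in Theorem \ref{thC} or (\ref{ell}). Then
\[
\lim_{\e\to0}\ \lim_{t\to+\infty}\Big\|q^\e(z,t)-\frac1{4t}e^{i\Re(z^2)/(4\e t)}R_0\Big(\frac{iz}{4t}\Big)\Big\|_{L^2(\C)}=0 .
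\]
\end{cor}

Section \ref{s2} contains a stability estimate whose constant does not depend on $q$, $k$ or $\e$. It replaces the Neumann series and gives Theorem \ref{thA} in Section \ref{s3}. Section \ref{s4} treats potentials with compact support and Section \ref{s5} radial ones. Section \ref{s6} lists what remains open.

\section{Estimates for approximate solutions}\label{s2}

Let $L(dw)$ be the Lebesgue measure, which is understood in all integrals where no measure is shown. Put
\[
\cC h(z)=\frac1\pi\int\frac{h(w)}{z-w}L(dw),\qquad\Pi=\partial\cC .
\]
For $s>2$ let $X_s=L^s\cap L^{s'}$, with the larger of the two norms. We recall from \cite[Chapter 4]{AIM} that $\Pi$ is unitary on $L^2$ and bounded on $X_s$, with a bound that tends to $1$ as $s\to2$. The operator $\cC$ maps $X_s$ boundedly into the continuous functions vanishing at infinity. If $h$ is bounded and rapidly decreasing, then $\cC h$ is H\"older continuous and equals $(\pi z)^{-1}\int h+\cO(|z|^{-2})$. These bounds depend only on a majorant of $|h|$.

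For $|\sigma|=1$, the function $\Psi^\sigma=\sigma\psi_1+\overline\sigma\,\overline{\psi_2}$ solves
\begin{equation}\label{vek}
\e\dbar\Psi=\tfrac12q\overline\Psi,\qquad e^{-kz/\e}\Psi\to\sigma .
\end{equation}
By the similarity principle and Liouville's theorem, it is the only solution, and
\begin{equation}\label{sim}
\Psi^\sigma=\sigma\exp\big((kz+\cC h^\sigma)/\e\big),\qquad h^\sigma=\tfrac12q\,\overline{\Psi^\sigma}/\Psi^\sigma .
\end{equation}
We recover the CGO solution from
\begin{equation}\label{rec}
\psi_1=\tfrac12(\Psi^1-i\Psi^i),\qquad\overline{\psi_2}=\tfrac12(\Psi^1+i\Psi^i).
\end{equation}

The next proof uses an approximate solution as a generating pair in the sense of Bers \cite{Be}. This turns (\ref{vek}) into a Beltrami equation of the type used in \cite{AP}. Its coefficient oscillates rapidly, but only its modulus matters.

\begin{prop}\label{stab}
For every $\kappa<1$ there are $s>2$ and $C>0$ with the following property. Let $q$ be bounded and rapidly decreasing, $\e>0$ and $k\in\C$. Let $\widetilde\psi_1,\widetilde\psi_2\in C^1(\C)$ satisfy $\widetilde\psi_1\neq0$ everywhere, $e^{-kz/\e}\widetilde\psi_1\to1$, and
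\begin{equation}\label{app}
\e\dbar\widetilde\psi_1=\tfrac12q\widetilde\psi_2,\qquad
\e\partial\widetilde\psi_2=\tfrac12\overline q\widetilde\psi_1+\e\,\overline{\eta\widetilde\psi_1},
\end{equation}
where $\eta\in L^1$ and $\|\eta\|_{X_s}\le1/C$. Assume that $b:=\overline{\widetilde\psi_2}/\widetilde\psi_1$ satisfies $|b|\le\kappa$ and $b=\cO(|z|^{-2})$. Then
\[
|\psi_j-\widetilde\psi_j|\le C\|\eta\|_{X_s}|\widetilde\psi_1|,\qquad
|R^\e(k)|\le C\big(\|b\|_{L^2}\|\eta\|_{X_s}+\|\eta\|_{L^1}\big).
\]
\end{prop}

\begin{proof}
For $\Psi=W\widetilde\psi_1+\overline W\,\overline{\widetilde\psi_2}$, equation (\ref{app}) gives
\begin{equation}\label{bers}
\e\dbar\Psi-\tfrac12q\overline\Psi=\e\widetilde\psi_1\big(\dbar W+b\,\overline{\partial W}+\eta\overline W\big).
\end{equation}
If $W=\sigma+\cC\varphi^\sigma$, the right hand side vanishes when
\begin{equation}\label{fix}
\varphi^\sigma+b\,\overline{\Pi\varphi^\sigma}+\eta\,\overline{\cC\varphi^\sigma}=-\overline\sigma\eta .
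\end{equation}
Choose $s$ such that $\kappa\|\Pi\|_{X_s\to X_s}\le(1+\kappa)/2$. For $C$ large, the operator $\varphi\mapsto\eta\overline{\cC\varphi}$ has norm at most $(1-\kappa)/4$ on $X_s$. Hence (\ref{fix}) has a solution with $\|\varphi^\sigma\|_{X_s}\le4(1-\kappa)^{-1}\|\eta\|_{X_s}$.

The corresponding $\Psi$ solves (\ref{vek}), so it equals $\Psi^\sigma$. Since $W-\sigma$ is uniformly $\cO(\|\eta\|_{X_s})$, the first estimate follows from (\ref{rec}).

By (\ref{fix}) and the Cauchy-Schwarz inequality,
\[
\|\varphi^\sigma\|_{L^1}\le\|b\|_{L^2}\|\varphi^\sigma\|_{L^2}+\|W\|_{L^\infty}\|\eta\|_{L^1}.
\]
By (\ref{rec}), $\overline{\psi_2}/\widetilde\psi_1=\frac12\cC(\varphi^1+i\varphi^i)+\cO(|z|^{-2})$. Integration over large circles gives $R^\e(k)=\frac1\pi\int(\varphi^1+i\varphi^i)$, which proves the second estimate.
\end{proof}

\begin{remark}\label{schwarz}
By (\ref{sim}), no $\Psi^\sigma$ has a zero. Hence $|\psi_1|\ne|\psi_2|$ everywhere, and (\ref{norm}) gives $|\psi_2|<|\psi_1|$. If $q$ is supported in $\overline\Omega$, then $\overline{\psi_2}/\psi_1$ is holomorphic outside $\overline\Omega$, and the Schwarz lemma yields
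\[
|R^\e(k)|\le2c_\Omega\quad\text{for all }k\text{ and }\e .
\]
Theorem \ref{thB} shows that this bound is attained in the limit.
\end{remark}

\section{The WKB approximation}\label{s3}

In this section we prove Theorem \ref{thA}.

\subsection{Ellipticity and regularity of the eikonal}

\begin{prop}
If $A>0$, every $C^2$ solution of (\ref{eik}) is elliptic.
\end{prop}

\begin{proof}
Since $A>0$, the function $p$ has no zeros. Put $\Lambda=1-A^2/(4|p|^2)\in C^1$ and $w=\Im F-S/2$. Then
\[
2i\partial w=p-\overline{\dbar F}=\Lambda p .
\]
As $\dbar\partial w$ is real, $\Re\,\dbar(\Lambda p)=0$. If $\overline p$ is viewed as a vector field, this says that $\mathrm{div}(\Lambda\overline p)=0$. Along the orbits of $\overline p$ we therefore have $\dot\Lambda=-(\mathrm{div}\,\overline p)\Lambda$, so the sign of $\Lambda$ is constant on each orbit.

A $C^1$ vector field without zeros in the plane has no bounded orbit, by the Poincar\'e-Bendixson theorem. Since $\Lambda\to1$ at infinity, $\Lambda>0$ on every orbit.
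\end{proof}

\begin{prop}
If $F$ is elliptic, then $\nabla F$ is smooth and bounded with all its derivatives. Moreover $\inf|p|>0$, $\beta_0\in\cS$ and $\sup|\beta_0|<1$.
\end{prop}

\begin{proof}
The function $p$ is continuous, has no zeros, and tends to $k\ne0$. So it is uniformly continuous, $\inf|p|>0$ and $\sup|\beta_0|<1$. The function $h=\dbar F=A^2/(4p)$ is rapidly decreasing. Hence $F=kz+\cC h$ and $p=k+\Pi h-i\partial S$.

With $\Delta_\zeta h=h(\cdot+\zeta)-h$ we get
\begin{equation}\label{dq}
\Delta_\zeta h+\nu_\zeta\Pi\Delta_\zeta h=\frac{\Delta_\zeta(A^2)}{4p(\cdot+\zeta)}+i\nu_\zeta\Delta_\zeta\partial S,\qquad
\nu_\zeta=\frac{A^2}{4p\,p(\cdot+\zeta)} .
\end{equation}
For small $\zeta$, $\sup|\nu_\zeta|$ stays below a constant less than $1$. Thus $\|\Delta_\zeta h\|_{L^s}=\cO(|\zeta|)$ for some $s>2$. So $h,\Pi h\in W^{1,s}$, and $p$ is uniformly H\"older continuous.

Now (\ref{dq}) is a linear Beltrami equation for the bounded function $\Delta_\zeta F/|\zeta|$, with uniformly H\"older coefficient and right hand side. The interior Schauder estimates \cite[Chapter 15]{AIM} on discs of radius $1$ show that $\nabla^2F$ is bounded and uniformly H\"older. We differentiate the equation and repeat the argument to bound all higher derivatives. It follows that $\beta_0\in\cS$.
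\end{proof}

\subsection{Construction and accuracy of the expansion}

The pair $(e^{G/\e},Be^{(G-iS)/\e})$ solves (\ref{dirac}) if and only if
\begin{equation}\label{ric}
\dbar G=\tfrac12AB,\qquad\e\partial B+(\partial G-i\partial S)B=\tfrac12A .
\end{equation}
We insert $G=\sum\e^jF_j$ and $B=\sum\e^j\beta_j$, with $F_0=F$. The equations of order $0$ hold by (\ref{eik}). Those of order $j\ge1$ hold if
\begin{equation}\label{tr}
\dbar F_j+\beta_0^2\,\partial F_j=\beta_0g_j,\qquad\beta_j=\frac{g_j-\beta_0\partial F_j}{p},
\end{equation}
where $g_j=-\partial\beta_{j-1}-\sum_{l=1}^{j-1}\beta_{j-l}\,\partial F_l$.

Assume inductively that $g_j\in\cS$. Since $\sup|\beta_0|<1$, the equation $h_j+\beta_0^2\Pi h_j=\beta_0g_j$ has a unique solution in $L^2$. Taking difference quotients repeatedly shows that $h_j$, and hence $\Pi h_j$, lies in every Sobolev space $H^m$. The equation then gives $h_j\in\cS$. We put $F_j=\cC h_j$. This function tends to $0$ at infinity and is bounded with all its derivatives. Thus $\beta_j\in\cS$ and $g_{j+1}\in\cS$.

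Let $G$, $B$ now be the sums over $j\le N$, and let $(\widetilde\psi_1,\widetilde\psi_2)$ be the corresponding pair. The first equation in (\ref{ric}) holds exactly. The second holds up to $\e^{N+1}$ times a function that is bounded in $\cS$. So (\ref{app}) holds with $\eta=\cO(\e^N)$ in $L^1\cap L^\infty$. Also $|b|=|B|$ is bounded in $L^2$, rapidly decreasing, and at most some $\kappa<1$ for small $\e$. Proposition \ref{stab} gives
\begin{equation}\label{err}
\psi_1=e^{G/\e}\big(1+\cO(\e^N)\big),\qquad e^{iS/\e}\psi_2=e^{G/\e}\big(B+\cO(\e^N)\big)
\end{equation}
uniformly on $\C$, and $R^\e(k)=\cO(\e^N)$. Expanding $e^{(G-F)/\e}(1,B)$ in powers of $\e$, we obtain (\ref{wkb}) for $m=0$.

To treat derivatives, note that $\phi=e^{-F/\e}(\psi_1,e^{iS/\e}\psi_2)$ solves
\[
\e\dbar\phi_1=-(\dbar F)\phi_1+\tfrac12A\phi_2,\qquad\e\partial\phi_2=-p\phi_2+\tfrac12A\phi_1 .
\]
The pair $e^{(G-F)/\e}(1,B)$ solves the same system up to $\cO(\e^{N+1})$ in every $C^m$. By interior elliptic estimates on discs of radius $1$, each derivative of the difference costs at most a factor $\e^{-1}$ in $L^2$. The difference is therefore $\cO(\e^{N-m-2})$ in $C^m(\C)$. Since $N$ is arbitrary, Theorem \ref{thA} follows. \qed

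\section{The reflection coefficient for compactly supported potentials}\label{s4}

We prove Theorem \ref{thB}. In the interior of $\Omega$ the potential acts as a large mass, and the CGO solution is confined to a boundary layer. This is the mechanism behind infinite mass boundary conditions, see \cite{SV}. We do not approximate the CGO solution itself. Instead we pair it with a boundary layer solution chosen so that Cauchy's theorem isolates $R^\e$.

Replacing $q$ by $q(\cdot-z_0)$ multiplies $R^\e$ by $e^{-2i\Im(kz_0)/\e}$, so we may assume $z_\Omega=0$. The function $F=c_\Omega(k\Phi+\overline k/\Phi)$ is then holomorphic outside $\overline\Omega$, equals $u$ on $\partial\Omega$, and satisfies $F-kz\to0$. Hence
\begin{equation}\label{ag}
\alpha=e^{-F/\e}\psi_1,\qquad\gamma=e^{-F/\e}\,\overline{\psi_2}
\end{equation}
are holomorphic outside $\overline\Omega$ and continuous up to the boundary. At infinity, $\alpha\to1$ and $z\gamma\to R^\e/2$.

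\subsection{A weighted estimate}

The following is an estimate of Agmon type. With $|\psi|^2=|\psi_1|^2+|\psi_2|^2$, we have in $\Omega$
\[
\e\dbar\big(e^{-2u/\e}\psi_1\overline{\psi_2}\big)=e^{-2u/\e}\big(\tfrac12A|\psi|^2-2(\dbar u)\psi_1\overline{\psi_2}\big).
\]
Since $2|\dbar u|=|\nabla u|$, the real part is at least $\frac\delta2Ae^{-2u/\e}|\psi|^2$ by (\ref{opaque}). By Stokes' formula, the integral of the left hand side is
\[
\frac\e{2i}\int_{\partial\Omega}\alpha\gamma\,dz=\frac{\pi\e}2R^\e .
\]
With Remark \ref{schwarz} we obtain
\begin{equation}\label{agmon}
\delta\int_\Omega Ae^{-2u/\e}|\psi|^2\le2\pi c_\Omega\,\e .
\end{equation}

\subsection{The boundary layer}

By (\ref{opaque}), $\vartheta=\arcsin(\partial_\tau u/A)$ is a smooth function on $\partial\Omega$ with $|\vartheta|<\pi/2$. Let $n$ be the exterior unit normal, viewed as a complex number. In a collar $V\subset\overline\Omega$ of the boundary, on which $A$ is smooth and bounded from below, we solve the noncharacteristic real problem
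\[
|\nabla U_0|=A,\qquad U_0=-u,\quad\partial_nU_0=A\cos\vartheta\quad\text{on }\partial\Omega .
\]
Along the integral curves of $-\nabla U_0/A$, the function $U_0$ decreases at the rate $A$, and $u$ increases at most at the rate $(1-\delta)A$. After shrinking $V$ we therefore have, for some $c>0$,
\begin{equation}\label{decay}
U_0+u\le-c\,\mathrm{dist}(\cdot,\partial\Omega)\quad\text{in }V .
\end{equation}

We now solve (\ref{ric}) in $V$, with $S=0$, by formal series $G=\sum\e^jU_j$ and $B=\sum\e^j\beta_j$. Here $p=\partial U_0$, and $\beta_0=A/(2p)=2\dbar U_0/A$ has modulus one. The first equation in (\ref{tr}) becomes the real transport equation $\nabla U_0\cdot\nabla U_j=Ag_j$. The boundary values of each $U_j$, $j\ge1$, can thus be prescribed freely.

On $\partial\Omega$ we have $\beta_0=ne^{-i\vartheta}$ and $n=\Phi e^{-i\arg\Phi'}$, where $\arg\Phi'$ is harmonic outside $\overline\Omega$ and vanishes at infinity. Hence, as formal series on $\partial\Omega$,
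\[
\log(B/\Phi)=\sum_{j\ge0}\e^j\ell_j,\qquad\ell_0=-i(\vartheta+\arg\Phi'),\qquad\langle\ell_0\rangle=-i\langle\vartheta\rangle .
\]
The smooth function $\ell_j$ is determined by $U_0,\dots,U_j$. Its Fourier expansion in powers of $\Phi$ gives
\[
\ell_j=\overline{H_j}-E_j,\qquad E_j(\infty)=0,\qquad H_j(\infty)=\overline{\langle\ell_j\rangle},
\]
with $E_j$, $H_j$ bounded and holomorphic outside $\overline\Omega$, and smooth up to the boundary. We choose successively
\[
U_1=E_0-\log\Phi,\qquad U_{j+1}=E_j\quad(j\ge1)\qquad\text{on }\partial\Omega .
\]
The function $U_1$ has the period $-2\pi i$, which is harmless because only $e^{U_1}$ and $\nabla U_1$ occur.

Truncate $G$ and $B$ at $j=N+1$, and put $E=\sum_{j\le N}\e^jE_j$ and $H=\sum_{j\le N}\e^jH_j$. On the boundary, $B=\Phi e^{\overline H-E}+\cO(\e^{N+1})$ in $C^1$. We change $B$ by $\cO(\e^{N+1})$ in $C^1(V)$ to make this an equality.

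Let $(\chi_1,\chi_2)$ be $e^{G/\e}(1,B)$ multiplied by a cutoff that is supported in $V$ and equal to $1$ near $\partial\Omega$. Then
\begin{equation}\label{bv}
\chi_1=e^{-u/\e}\Phi^{-1}e^{E},\qquad\chi_2=e^{-u/\e}e^{\overline H}\qquad\text{on }\partial\Omega .
\end{equation}
By (\ref{decay}), the residuals $e_1=\e\dbar\chi_1-\frac12A\chi_2$ and $e_2=\e\partial\chi_2-\frac12A\chi_1$ are $\cO(\e^{N+1})e^{-u/\e}$. They are supported in $V$.

From (\ref{dirac}) we get
\[
\e\dbar(\psi_1\chi_1)-\e\partial(\psi_2\chi_2)=\psi_1e_1-\psi_2e_2 .
\]
By (\ref{agmon}), the integral of the right hand side over $\Omega$ is $\cO(\e^{N+1})$. By (\ref{ag}), (\ref{bv}) and the residues at infinity,
\begin{align*}
\int_\Omega\dbar(\psi_1\chi_1)&=\frac1{2i}\int_{\partial\Omega}\alpha\,\Phi^{-1}e^E\,dz=\pi c_\Omega,\\
\overline{\int_\Omega\partial(\psi_2\chi_2)}&=\frac1{2i}\int_{\partial\Omega}\gamma\,e^H\,dz=\frac\pi2R^\e e^{H(\infty)} .
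\end{align*}
Therefore
\[
R^\e(k)=2c_\Omega\exp\Big(-\sum_{j\le N}\e^j\,\overline{\langle\ell_j\rangle}\Big)+\cO(\e^N)
\]
for every $N$. This proves Theorem \ref{thB}. \qed

\subsection{Example: Characteristic function of an ellipse}

For the ellipse in (\ref{ell}) we have $2c_\Omega=\rho_1+\rho_2$, $z_\Omega=0$, and $\Phi=x/\rho_1+iy/\rho_2$ on the boundary. We can take
\[
u=(\rho_1+\rho_2)\Big(\frac{x\,\Re k}{\rho_1}-\frac{y\,\Im k}{\rho_2}\Big),
\]
which satisfies (\ref{opaque}) precisely when $(\rho_1+\rho_2)k\in\Omega$. The function $\vartheta$ is odd under $z\mapsto-z$, so $\langle\vartheta\rangle=0$. Hence $R^\e(k)\to\rho_1+\rho_2$ for these $k$, and the convergence is bounded by Remark \ref{schwarz}. The function $R_0$ in (\ref{ell}) has the same $L^2$ norm as $1_\Omega$. By (\ref{planch}), no mass is left for the other values of $k$, and (\ref{ell}) follows.

\section{Radial potentials}\label{s5}

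Let $A$ be as in Theorem \ref{thC}, and put $\cA(r)=\int_0^rA(t)\,dt$. By Fubini's theorem,
\begin{equation}\label{fub}
\int_{|k|<K}R_0^2=\int_\C\min(A,2K)^2,\qquad\int_0^\infty R_0(k)\,dk=\cA(\infty).
\end{equation}
By uniqueness of the CGO solution, $\psi_j(\overline z,\overline k)=\overline{\psi_j(z,k)}$ and
\begin{equation}\label{sym}
\psi_1(e^{i\theta}z,e^{-i\theta}k)=\psi_1(z,k),\qquad\psi_2(e^{i\theta}z,e^{-i\theta}k)=e^{i\theta}\psi_2(z,k).
\end{equation}
In particular $R^\e$ is real and radial. We first solve the eikonal problem, then find the weak limit of $|R^\e|^2$, and finally show that $R^\e$ does not lose anything to oscillations.

\subsection{Solution of the eikonal problem}

The next result and Theorem \ref{thA} give the first assertion of Theorem \ref{thC}.

\begin{prop}\label{radeik}
If $|k|>A(0)/2$, then (\ref{eik}) has an elliptic solution $F$. When $k>0$, it has the following properties.
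\begin{enumerate}
\item[(i)] $\int_\C\dbar F=(4k)^{-1}\int_\C A^2$.
\item[(ii)] $F(-r)$ is real and $F(-r)\le-\cA(r)$ for $r\ge0$.
\item[(iii)] If $A$ is constant on a disc centered at $0$, then $F=kz+A(0)^2\overline z/(4k)$ on that disc.
\end{enumerate}
\end{prop}

\begin{proof}
For $r\ge0$ let $Q(t)=tA(tr)$ and $Q_*=\max_{[0,1]}Q>0$. For $\lambda\notin i[-Q_*,Q_*]$ put
\[
Z_r(\lambda)=\lambda\exp\int_0^1\Big(1-\frac{\lambda}{\sqrt{\lambda^2+Q(t)^2}}\Big)\frac{dt}t ,
\]
with the square root that behaves like $\lambda$ at infinity. This function is odd and holomorphic, and $Z_r(\lambda)\sim\lambda$ at infinity. We shall use the identity
\begin{equation}\label{id}
\int_0^{Q_*}\Big(1-\frac\lambda{\sqrt{\lambda^2+Q^2}}\Big)\frac{dQ}Q=\log\frac{\lambda+\sqrt{\lambda^2+Q_*^2}}{2\lambda}.
\end{equation}

The function $\Theta(Q)=\Re\big(\lambda/\sqrt{\lambda^2+Q^2}\big)$ is positive. Since $A$ is non-increasing, $Q'/Q\le1/t$ wherever $Q>0$. Integrating only up to a point where $Q=Q_*$, we get for small $t_0$
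\[
\int_{t_0}^1\Theta(Q(t))\frac{dt}t\ge\int_{Q(t_0)}^{Q_*}\Theta(Q)\frac{dQ}Q .
\]
Let $t_0\to0$, so that $Q(t_0)/t_0\to A(0)$. With (\ref{id}) this gives
\[
|Z_r(\lambda)|\le\tfrac12A(0)|\zeta|,\qquad\zeta=\big(\lambda+\sqrt{\lambda^2+Q_*^2}\big)/Q_* .
\]
The variable $\zeta$ maps the complement of the slit conformally onto $|\zeta|>1$, and $Z_r$ has a simple pole at $\zeta=\infty$. By the argument principle, for $|w|>A(0)/2$ the equation $Z_r(\lambda)=w$ has exactly one solution $\lambda(r,w)$, and it is simple. This solution is smooth in $r$, and holomorphic and odd in $w$.

For $z=re^{i\theta}$ let $\lambda=\lambda(r,ke^{i\theta})$ and $\mu=\sqrt{\lambda^2+A(r)^2}$. We claim that the form $\mu\,dr+ir\lambda\,d\theta$ is closed for $r>0$. Indeed $\xi=r\lambda$ satisfies
\[
\xi\exp\int_0^r\Big(1-\frac\xi{\sqrt{\xi^2+t^2A(t)^2}}\Big)\frac{dt}t=kre^{i\theta}.
\]
Let $D$ be the logarithmic $\xi$-derivative of the left hand side. Differentiation gives $D\xi_\theta=i$ and $Dr\xi_r=\lambda/\mu$. Thus $i\xi_r=\lambda\xi_\theta/(r\mu)=\mu_\theta$, as claimed.

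The form equals $p\,dz+A^2(4p)^{-1}d\overline z$, where $p=\frac12e^{-i\theta}(\lambda+\mu)$. We have $2|p|>A(r)$, because $A(r)\le Q_*$ and $\lambda$ is off the slit. If $A$ is constant on $[0,r]$, and in particular if $r=0$, then (\ref{id}) gives $Z_r(\lambda)=\frac12(\lambda+\mu)$, that is $p=k$. So the form is continuous at the origin. It is the differential of an odd function $F\in C^1(\C)$, and (iii) holds.

As $r\to\infty$, both $Q_*$ and $\int_0^1Q^2\,dt/t$ tend to $0$. Hence $Z_r(\lambda)/\lambda\to1$ uniformly on $|\lambda|\ge|k|/2$, and $p\to k$. The function $F-kz-\cC\dbar F$ is entire, odd and of sublinear growth, so it vanishes. Thus $F$ is an elliptic solution.

The function $k/p=2w/(\lambda+\mu)$ is holomorphic in $w=ke^{i\theta}$ for $|w|>A(0)/2$, and equals $1$ at infinity. Its mean over $\theta$ is therefore $1$, which gives (i). For $k>0$ and $\theta=\pi$, the root $\lambda$ is real and negative. So $\mu\le-A(r)$, which gives (ii).
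\end{proof}

\subsection{The modulus of the reflection coefficient}

\begin{prop}\label{mod}
For every $K>0$ we have $\int_{|k|<K}|R^\e|^2\to\int_{|k|<K}R_0^2$.
\end{prop}

The proof rests on the weak continuity of the Jacobian $J(f)=|\partial f|^2-|\dbar f|^2$, as in compensated compactness \cite{Ta}. It is guided by the description of the complex eikonal equation as a degenerate elliptic problem in \cite{MT}.

\begin{proof}
By (\ref{planch}) and (\ref{fub}) we may assume $K<A(0)/2$.

\emph{Step 1: reduction.} By (\ref{sim}) and (\ref{rec}),
\[
m(k):=\lim_{|z|\to\infty}z\big(e^{-kz/\e}\psi_1-1\big)=\frac1{2\pi\e}\int(h^1+h^i),
\]
and the limit is uniform in $k$. Multiply the first equation in (\ref{keq}) by $ze^{-kz/\e}$, integrate over $|k|<K$, and let $|z|\to\infty$. This gives
\[
\frac\e{2i}\int_{|k|=K}m\,dk=\frac14\int_{|k|<K}|R^\e|^2 .
\]
By (\ref{sym}), $km(k)$ is radial. Hence $\int_{|k|<K}|R^\e|^2=2K\int(h^1+h^i)$, with $h^\sigma$ taken at $k=K$. We fix $k=K$ and $\sigma\in\{1,i\}$. It remains to show that
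\begin{equation}\label{goal}
\int h^\sigma\to\frac1{4k}\int\min(A,2k)^2 .
\end{equation}

Write $f^\e=kz+\cC h^\sigma=u^\e+iv^\e$. Since $|h^\sigma|=A/2$, we may pass to a subsequence along which $h^\sigma\rightharpoonup h$ in $L^2$, with $|h|\le A/2$. Then $\int h^\sigma\to\int h$. Moreover $f^\e\to f=kz+\cC h=u+iv$, uniformly and weakly in $W^{1,4}_{\rm loc}$.

\emph{Step 2: a lower bound for $J(f)$.} By (\ref{sim}), $2\dbar f^\e=\pm Ae^{-2iv^\e/\e}$. Hence
\[
J(f^\e)=|\nabla v^\e|^2\pm A\big(v^\e_y\cos(2v^\e/\e)+v^\e_x\sin(2v^\e/\e)\big).
\]
If $P$ is smooth and $2\pi$-periodic with mean $P_0$, then $P(2v^\e/\e)\nabla v^\e$ is the gradient of a function $P_0v^\e+\cO(\e)$. It is bounded in $L^4_{\rm loc}$, so it converges weakly to $P_0\nabla v$.

Multiply the identity by $\omega(2v^\e/\e)$, where $\omega\ge0$ is smooth and $2\pi$-periodic with mean $1$. The left hand side is the Jacobian of a map that converges to $f$ weakly in $W^{1,4}_{\rm loc}$, so it tends to $J(f)$ in distributions. On the right we drop the first term. We obtain $J(f)\ge\pm A(c_1v_y+c_2v_x)$, where $(c_1,c_2)$ is the mean of $\omega\cdot(\cos,\sin)$. Every point of the open unit disc arises in this way, so
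\begin{equation}\label{jac}
J(f)\ge A|\nabla v|\quad\text{a.e.}
\end{equation}

\emph{Step 3: comparison with a flattened potential.} For $0<\delta<k$ let $A_\delta\le A$ be a smooth non-decreasing function of $A$ such that
\[
A_\delta=A\ \text{ where }A\le2k-2\delta,\qquad A_\delta=2k-\delta\ \text{ where }A\ge2k .
\]
Proposition \ref{radeik} gives an elliptic solution $F_\delta$ for $A_\delta$. Put $g=f-F_\delta$. Then $g=\cC\dbar g$ and $|\dbar g|\le A$. We bound $J(g)$ from below on three sets.

(a) \emph{The set $\{A<2k-2\delta\}$.} Let $\psi'$ be the CGO solution for $A_\delta$. By (\ref{err}), $\e\log\psi_1'=F_\delta+\cO(\e)$, and $b=\overline{\psi_2'}/\psi_1'$ satisfies $|b|\le\kappa<1$ for small $\e$. Define $W$ by $\Psi^\sigma=W\psi_1'+\overline W\,\overline{\psi_2'}$. It has no zeros, and
\[
\e\log(W/\sigma)=f^\e-\e\log\psi_1'-\e\log\big(1+b\overline W/W\big)\to g
\]
uniformly. On the present set the two potentials agree, so (\ref{bers}) with $\eta=0$ gives $|\dbar\log W|\le\kappa|\partial\log W|$. This inequality is preserved under uniform limits \cite[Chapter 5]{AIM}. Hence $J(g)\ge0$ a.e. on this set.

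(b) \emph{The set $\{2k-2\delta\le A<2k\}$.} Here $J(g)\ge-A(0)^2$, and the measure of the set tends to $0$ with $\delta$.

(c) \emph{The disc $\{A\ge2k\}$.} By Proposition \ref{radeik} (iii), $F_\delta=(2k-\delta')x+i\delta'y$ here, with $0\le\delta'\le\delta$. By (\ref{jac}),
\[
J(g)=J(f)-(2k-\delta')v_y-\delta'u_x+(2k-\delta')\delta'\ge-\delta|u_x| .
\]

Thus the negative part of $J(g)$ tends to $0$ in $L^1$ as $\delta\to0$. Since $\Pi$ is unitary, $\int J(g)=0$. So $J(g)\to0$ in $L^1$, and for every $T>0$
\[
\limsup_{\delta\to0}\|\partial g\|_{L^2(|z|>T)}\le\|A\|_{L^2(|z|>T)} .
\]
We average the identity $2i\int_{|z|<r}\dbar g=-\int_{|z|=r}z\,dg$ over $T<r<2T$ and apply the Cauchy-Schwarz inequality. This gives
\[
\limsup_{\delta\to0}\Big|\int\dbar g\Big|\le\|A\|_{L^1(|z|>T)}+CT\|A\|_{L^2(|z|>T)} .
\]
The right hand side tends to $0$ as $T\to\infty$. By Proposition \ref{radeik} (i),
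\[
\int h=\lim_{\delta\to0}\frac1{4k}\int A_\delta^2=\frac1{4k}\int\min(A,2k)^2 .
\]
This value does not depend on the subsequence, so (\ref{goal}) holds.
\end{proof}

\subsection{Strong convergence}

We now derive an exact formula for the integral of $R^\e$ along a ray. Consider the points $z=-r<0$, $k>0$, where the $\psi_j$ are real. Let $\theta$ and $\theta'$ be the polar angles of $z$ and $k$. At these points (\ref{dirac}) and (\ref{keq}) read
\begin{align*}
\e(r\partial_r+i\partial_\theta)\psi_1&=-rA\psi_2,&\e(r\partial_r-i\partial_\theta)\psi_2&=-rA\psi_1,\\
\e(k\partial_k+i\partial_{\theta'})\psi_1&=kR^\e\psi_2,&\e(k\partial_k+i\partial_{\theta'})\psi_2&=kR^\e\psi_1 ,
\end{align*}
where $\partial_k$ now denotes the derivative along the real axis. By (\ref{sym}), $(\partial_\theta-\partial_{\theta'})\psi_1=0$ and $(\partial_\theta-\partial_{\theta'})\psi_2=i\psi_2$. Eliminating the angular derivatives, we find
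\begin{align*}
\e(k\partial_k-r\partial_r)\psi_1&=(kR^\e+rA)\psi_2,\\
\e(k\partial_k+r\partial_r+1)\psi_2&=(kR^\e-rA)\psi_1 .
\end{align*}
The difference of these equations is the conservation law
\[
\partial_k\Big(\sqrt{k/r}\;Y\,(\psi_1-\psi_2)\Big)=\partial_r\Big(\sqrt{r/k}\;Y\,(\psi_1+\psi_2)\Big),
\]
where $Y=\exp\big(\e^{-1}\cA(r)+\e^{-1}\int_0^kR^\e\big)$.

Integrate over $0<r<\infty$ and over a compact interval of positive $k$. The right hand side contributes nothing, because $\psi_j=\cO(e^{-kr/\e})$ by (\ref{sim}). The function $\psi_1-\psi_2=\Psi^i/i$ is real and has no zeros, so it is positive by (\ref{norm}). Hence, for $0<k<K$,
\begin{equation}\label{exact}
\int_k^KR^\e(k')\,dk'=I(k)-I(K),
\end{equation}
where
\[
I(k)=\e\ln\int_0^\infty\sqrt{k/r}\;e^{\cA(r)/\e}\,(\psi_1-\psi_2)(-r,k)\,dr .
\]

Fix $K>A(0)/2$. By Theorem \ref{thA}, $(\psi_1-\psi_2)(-r,K)\le Ce^{F(-r)/\e}$. By Proposition \ref{radeik} (ii) and the boundedness of $F-Kz$,
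\[
F(-r)+\cA(r)\le\min(0,C-Kr).
\]
Thus $\limsup_{\e\to0}I(K)\le0$. On the other hand, (\ref{sim}) gives
\[
\e\ln(\psi_1-\psi_2)(-r,k)\ge-kr-C/r,
\]
with $C$ independent of $k$ and $\e$. Keeping only the range $k^{-1/2}<r<k^{-1/2}+1$ in the integral, we get for $k<1$
\begin{equation}\label{low}
\liminf_{\e\to0}\int_k^KR^\e(k')\,dk'\ge\cA(k^{-1/2})-C\sqrt k .
\end{equation}

Let $R_*$ be a weak $L^2$ limit point of $R^\e$. It is real and radial. By Proposition \ref{mod}, the integral of $R_*^2$ over any annulus centered at $0$ is at most that of $R_0^2$. So $|R_*|\le R_0$ a.e. Letting $k\to0$ in (\ref{low}) and using (\ref{fub}), we get
\[
\int_0^KR_*\,dk\ge\cA(\infty)=\int_0^KR_0\,dk .
\]
Therefore $R_*=R_0$. By (\ref{planch}) and (\ref{fub}), $\|R^\e\|_{L^2}=\|R_0\|_{L^2}$, so the convergence is strong. This completes the proof of Theorem \ref{thC}. \qed

\subsection{Large times}

We prove Corollary \ref{corD}. By the scattering theorem of Nachman, Regev and Tataru \cite{NRT}, valid for all $L^2$ data, the difference between $q^\e(\cdot,t)$ and the free solution
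\[
\frac1{\pi\e}\int e^{(kz-\overline{kz}+4it\Re(k^2))/\e}R^\e(k)\,L(dk)
\]
tends to $0$ in $L^2$ as $t\to+\infty$, for fixed $\e$. By the usual $L^2$ asymptotics of free solutions, we may replace this integral by
\[
\frac1{4t}e^{i\Re(z^2)/(4\e t)}R^\e\Big(\frac{iz}{4t}\Big).
\]
The inner limit in the corollary is thus $\|R^\e-R_0\|_{L^2}$, which tends to $0$ by (\ref{R0}) or (\ref{ell}). \qed

\section{Conclusion}\label{s6}

We have justified the WKB method for the direct scattering problem of the defocusing DS II equation, to all orders, whenever the eikonal problem has an elliptic solution. For positive amplitudes this includes every global $C^2$ solution. We have also computed the reflection coefficient where it is of order one, for potentials with a jump and for radial decreasing potentials.

Several questions remain open. Theorem \ref{thA} says nothing about solutions that are only $C^1$ and satisfy $2|p|\le|A|$ somewhere. These are expected on the boundary of the reflecting zone, where a transition regime should appear. For $|k|<A(0)/2$, Theorem \ref{thC} gives convergence in $L^2$, whereas the computations in \cite{AKMM} suggest pointwise convergence. For smooth potentials without radial symmetry we have no formula in the reflecting zone. Theorem \ref{thB} suggests that $|R^\e|$ is then governed by a capacity of the region where ellipticity fails.

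\end{document}
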